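\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\Leh}{\lambda_{\mathrm{Leh}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Affine actions from reflection representations]{Proper affine actions and spectral radii\\ from reflection representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Coxeter groups of rank $n$ act properly by affine transformations on $\slie_n(\R)$, with linear part the adjoint of a non-degenerate reflection representation. They are those for which no infinite standard parabolic subgroup has a tree with finite labels as its Coxeter graph. The proof rests on a convexity property in the Cartan matrix. Related arguments extend McMullen's bound by Lehmer's number to the Weyl groups of all Kac--Moody algebras, and show that the Hilbert entropy of a hyperbolic simplex group decreases strictly as one moves away from the hyperbolic structure.
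\end{abstract}

\maketitle

\section{Introduction}
A Coxeter system $(W,S)$ of rank $n$ has a reflection representation $\rho_A$ on $\R^n$ for each of its non-integral generalized Cartan matrices $A$ (see \cite{Vinberg}). Differentiating a path of such representations gives an affine action of $W$ on the space of $n\times n$ matrices,
$$w\cdot X=\rho(w)X\rho(w)^{-1}+\dot\rho(w)\rho(w)^{-1}.$$
Margulis's proper affine actions of free groups \cite{Margulis} also have an adjoint representation as linear part, as do those of Smilga \cite{Smilga}. Danciger, Gu\'eritaud and Kassel \cite{DGK} proved that every right-angled Coxeter group acts properly on $\R^{n(n-1)/2}$ in this way; see \cite{BCS} for later work on surface groups. Other Coxeter groups are treated in \cite{DGK} by inducing from a special subgroup of finite index \cite{HW}, which gives no bound on the dimension in terms of the rank. This leaves the question of which Coxeter groups obtain a proper affine action from their own reflection representations.

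We answer this question for invertible Cartan matrices. A proper affine action on $\slie_n(\R)$ with linear part $\Ad\circ\rho_A$ exists, for some invertible $A$, exactly when every subset of $S$ which spans a tree with finite labels generates a finite group (Theorem \ref{main}). For example, all Coxeter groups without commuting simple reflections act properly on $\R^{n^2-1}$. The dimension $n(n-1)/2$ suffices whenever each infinite standard parabolic subgroup has an infinite label. We also obtain closed hyperbolic $4$-manifold groups acting properly on $\R^{24}$, where \cite{DGK} gives $\R^{36}$.

The main tool is that $\log\|\rho_A(w)\|$ is a convex function of suitable coordinates on the space of Cartan matrices. We treat two further questions by related arguments. McMullen \cite{McMullen} showed that in the standard reflection representation, every spectral radius is either $1$ or at least Lehmer's number. We prove this for all integral Cartan matrices, symmetrizable or not (Theorem \ref{lehmer}). Crampon \cite{Crampon} and Nie \cite{Nie} showed that the Hilbert entropy of a hyperbolic simplex group is largest at the hyperbolic structure and tends to zero at infinity. We prove that it is strictly monotone in between. This follows from a domination of length spectra (Theorem \ref{simplex}), which for these groups carries a theorem of Tholozan \cite{Tholozan} on surfaces over to dimensions three and four.

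\section{Coxeter groups, reflection representations and affine actions}

This section fixes notation and records the standard facts that we need.

\subsection{Coxeter systems} Our general references are \cite{BB} and \cite{Hum}. Throughout, $(W,S)$ is a Coxeter system of finite rank $n$ with length function $l$, and $m_{r,s}$ is the order of $rs$ for $r,s\in S$. The Coxeter graph has an edge labelled $m_{r,s}$ between $r$ and $s$ when $3\leq m_{r,s}\leq\infty$. The subgroup generated by $J\subseteq S$ is written $W_J$. We count the infinite dihedral group as affine.

The Bruhat order is generated by the relations $u<w$ in which $u^{-1}w$ is a reflection and $l(u)<l(w)$. If $u$ is the product of any subword of a reduced word for $w$, then $u\leq w$. The letters of a subword need not be consecutive.

\subsection{Reflection representations} A non-integral generalized Cartan matrix (NGCM) of $(W,S)$ is a real matrix $A=(a_{r,s})_{r,s\in S}$ with diagonal entries $2$ such that for $r\neq s$:

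(1) $a_{r,s}\leq 0$, with equality exactly when $m_{r,s}=2$,

(2) $a_{r,s}a_{s,r}=4\cos^2(\pi/m_{r,s})$ if $m_{r,s}<\infty$,

(3) $a_{r,s}a_{s,r}\geq 4$ if $m_{r,s}=\infty$.

The standard NGCM has entries $-2\cos(\pi/m_{r,s})$. We write $A_J$ for the principal submatrix indexed by $J$. If the graph on $J$ is a forest, then $A_J$ is conjugate to a symmetric NGCM by a positive diagonal matrix (see for example \cite[\S3]{DW}).

Let $V$ be a finite-dimensional real vector space, with vectors $\alpha_s$ and linear forms $\varphi_s$ such that $\varphi_r(\alpha_s)=a_{r,s}$. Letting $s$ act by $y\mapsto y-\varphi_s(y)\alpha_s$ defines a representation of $W$, called a reflection representation with Cartan matrix $A$. The discrete linear reflection groups of \cite{Vinberg} arise in this way. So does the Weyl group of a Kac--Moody algebra acting on the real Cartan subalgebra, and in that case $A$ has integer entries.

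We write $\rho_A$ for the reflection representation in which the $\alpha_s$ are the standard basis of $\R^S$. The $\varphi_s$ are then the rows of $A$. The spectral radius of $\rho_A(w)$ is denoted $\lambda_A(w)$. It is at least $1$, since $\det\rho_A(w)=\pm1$.

\begin{lemma}\label{eigen}
The eigenvalues other than $1$ of an element $w\in W$ are the same in all reflection representations with Cartan matrix $A$. Further, $\lambda_{A^T}(w)=\lambda_A(w^{-1})$.
\end{lemma}

\begin{proof}
Let $P\colon\R^S\to V$ and $Q\colon V\to\R^S$ be given by the $\alpha_s$ and the $\varphi_s$ respectively, so that $QP=A$. Then $s$ acts as $1-Pe_sQ$, where $e_s$ is a diagonal matrix unit. Expanding a product of these shows that $w$ acts as $1-PMQ$, where $M$ depends only on $A$ and a word for $w$. The non-zero eigenvalues of $PMQ$ are those of $MQP=MA$. The second assertion follows because the contragredient of $\rho_A$ is a reflection representation with Cartan matrix $A^T$.
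\end{proof}

\subsection{Coordinates} Let $E$ be the real vector space of pairs $x=(g,d)$ of the following kind. For each edge $\{r,s\}$ there are numbers $g_{r,s}=-g_{s,r}$, and for each edge labelled $\infty$ there is a further number $d_{r,s}=d_{s,r}$. Define an NGCM $A(x)$ by setting, on the edges,
\begin{equation*}
a_{r,s}=\begin{cases}-2\cos(\pi/m_{r,s})\,e^{g_{r,s}}&\text{if } m_{r,s}<\infty,\\
-2\cosh(d_{r,s})\,e^{g_{r,s}}&\text{if } m_{r,s}=\infty.\end{cases}
\end{equation*}
Every NGCM has this form. The matrix $A(0)$ is standard, and $A(-x)=A(x)^T$. We abbreviate $\rho_{A(x)}$ and $\lambda_{A(x)}$ to $\rho_x$ and $\lambda_x$. When all labels are finite, line segments in $E$ are the paths of weighted geometric means used in \cite[\S5]{DW} to connect two NGCMs.

For a matrix $X$, let $\|X\|$ be the sum of the absolute values of its entries. This norm is submultiplicative. Inequalities between vectors in $\R^S$ are meant coordinatewise.

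\subsection{Affine actions}\label{affine} An action of $W$ on a finite-dimensional real affine space is proper if each compact set meets its image under $w$ for only finitely many $w$. Let $\rho$ be a point of a smooth path of representations on $\R^n$, and let $\dot\rho$ be the derivative there. By the product rule,
\begin{equation}\label{action}
w\cdot X=\rho(w)X\rho(w)^{-1}+\dot\rho(w)\rho(w)^{-1}
\end{equation}
is an affine action on $\gl_n(\R)$ with linear part $\Ad\circ\rho$. For a path of reflection representations the determinants are constant, so this action preserves $\slie_n(\R)$.

\section{Convexity and monotonicity}

In this section we study how $\rho_x(w)$ depends on $x$ and on $w$. The first step is a generic form of the positivity of roots. Results of this kind are due to Dyer \cite{DyerThesis}, \cite{DyerEmb}. We include the proof, which is the usual reduction to rank two (compare \cite[5.4]{Hum}).

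\begin{definition}
Let $\mathcal P$ be the set of functions on $E$ which are finite sums of terms $ce^{\psi(x)}$, with $c\geq0$ and $\psi$ linear. It is closed under sums and products.
\end{definition}

\begin{proposition}\label{positive}
If $l(ws)>l(w)$, then each coordinate of $\rho_x(w)\alpha_s$, as a function of $x$, belongs to $\mathcal P$.
\end{proposition}

\begin{proof}
We use induction on $l(w)$, the case $w=1$ being clear. Choose $r\in S$ with $l(wr)<l(w)$. Write $w=w'u$, where $u\in W_{\{r,s\}}$ and $w'$ is the shortest element of $wW_{\{r,s\}}$. Then $l(w')<l(w)$, and the inductive hypothesis applies to both $\rho_x(w')\alpha_r$ and $\rho_x(w')\alpha_s$. It therefore suffices to treat $\rho_x(u)\alpha_s$.

Since $l(us)>l(u)$, the element $u$ is an alternating product of length $k<m_{r,s}$ ending in $r$. Put $b=\sqrt{a_{r,s}a_{s,r}}$ and $\alpha'_r=e^{g_{r,s}}\alpha_r$. Then $r$ sends $\alpha_s$ to $\alpha_s+b\alpha_r'$, and $s$ sends $\alpha_r'$ to $\alpha_r'+b\alpha_s$. So the coefficients of $\alpha_r'$ and $\alpha_s$ in $\rho_x(u)\alpha_s$ are $[k]$ and $[k+1]$ in some order, where
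$$[0]=0,\qquad[1]=1,\qquad[j+1]=b[j]-[j-1].$$
If $m=m_{r,s}$ is finite, then $[j]=\sin(j\pi/m)/\sin(\pi/m)$ is a non-negative constant for $0\leq j\leq m$. If $m=\infty$, then $[j]=\sum_{i=0}^{j-1}e^{(j-1-2i)d_{r,s}}$. In both cases $[k]$ and $[k+1]$ lie in $\mathcal P$.
\end{proof}

Now put
$$F_w(x)=\log\|\rho_x(w)\|,\qquad L_x(w)=\tfrac12\log\bigl(\lambda_x(w)\lambda_x(w^{-1})\bigr).$$
The passage from positivity to convexity below is Kingman's argument \cite{Kingman} for non-negative matrices. Positivity is used similarly for surface groups in \cite{FG}.

\begin{theorem}\label{convex}
For each $w\in W$, the function $F_w$ is smooth and convex on $E$, and $\log\lambda_x(w)$ is convex in $x$. The function $L_x(w)$ is convex and even in $x$. In particular it is non-decreasing along each ray from $0$, and is least at the standard representation.
\end{theorem}

\begin{proof}
If $l(ws)<l(w)$, then $\rho_x(w)\alpha_s=-\rho_x(ws)\alpha_s$. By Proposition \ref{positive}, each entry of $\rho_x(w)$ therefore lies in $\mathcal P$ or $-\mathcal P$, and $\|\rho_x(w)\|$ is a non-zero element of $\mathcal P$. Its logarithm is smooth, and is convex by H\"older's inequality. Hence $\log\lambda_x(w)=\lim_k F_{w^k}(x)/k$ is convex. Finally, $\lambda_{-x}(w)=\lambda_x(w^{-1})$ by Lemma \ref{eigen}.
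\end{proof}

The dependence on $w$ is controlled by the next lemma, which is familiar for weights of Kac--Moody algebras.

\begin{lemma}\label{bruhat}
Let $\delta\in\R^S$ satisfy $A\delta\leq0$. If $u\leq w$, then $\rho_A(u)\delta\leq\rho_A(w)\delta$.
\end{lemma}

\begin{proof}
We may assume that $w=uzsz^{-1}$, where $s\in S$, $l(zs)>l(z)$ and $l(w)>l(u)$. Then $l(uzs)>l(uz)$, by \cite[5.7]{Hum}. Omitting $\rho_A$ from the notation,
$$w\delta-u\delta=-\varphi_s(z^{-1}\delta)\,uz\alpha_s,$$
and $uz\alpha_s\geq0$ by Proposition \ref{positive}. The linear map $\alpha_r\mapsto\varphi_r$ intertwines $\rho_{A^T}$ with the contragredient of $\rho_A$. The same proposition thus shows that $\varphi_s\circ z^{-1}$ is a non-negative combination of the $\varphi_r$. So $\varphi_s(z^{-1}\delta)\leq0$.
\end{proof}

\section{Proper affine actions}

In this section we characterize the Coxeter systems for which an invertible NGCM supports a proper affine action.

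\begin{definition}
A circuit is a sequence $C=(s_1,\ldots,s_k)$ of distinct elements of $S$, indexed modulo $k$, of one of two kinds: either $k\geq3$ and each $s_i$ is joined to $s_{i+1}$ in the Coxeter graph, or $k=2$ and $m_{s_1,s_2}=\infty$. We call $(W,S)$ flexible if every $J\subseteq S$ with $W_J$ infinite contains all the elements of some circuit.
\end{definition}

A subset contains no circuit exactly when its graph is a forest with finite labels. So flexibility is the condition stated in the introduction. Our main result is the following.

\begin{theorem}\label{main}
For a Coxeter system $(W,S)$ of rank $n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $(W,S)$ is flexible.
\item[(b)] For some invertible NGCM $A$, there is a proper affine action of $W$ on $\slie_n(\R)$ with linear part $\Ad\circ\rho_A$.
\end{enumerate}
If every $J\subseteq S$ with $W_J$ infinite contains an edge labelled $\infty$, then $W$ also has a proper affine action on $\R^{n(n-1)/2}$.
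\end{theorem}

That properness is governed by first variations of lengths goes back to Goldman and Margulis \cite{GM}, and underlies \cite{DGK}. Here convexity reduces the required estimate on derivatives to a crude lower bound on $F_w$ far from the origin. We begin with that bound. For a circuit $C$ as above, set
$$\mu_A(C)=\prod_{i=1}^k\frac{|a_{s_{i+1},s_i}|}{2}.$$

\begin{lemma}\label{growth}
Suppose that $\mu=\mu_A(C)\geq1$. There is $c>0$, depending only on $A$ and $C$, such that $\|\rho_A(w)\|\geq c\mu^N$ whenever a reduced word for $w$ has $(s_k\cdots s_2s_1)^N$ as a subword.
\end{lemma}

\begin{proof}
By the definition of $\mu$, there is a vector $\delta$, positive on $C$ and zero elsewhere, with
$$|a_{s_{i+1},s_i}|\,\delta_{s_i}=2\mu^{1/k}\delta_{s_{i+1}}\qquad\text{for all } i.$$
Since $\mu\geq1$ and the off-diagonal entries of $A$ are non-positive, $A\delta\leq0$.

Apply the letters of the reduced word to $\delta$ one at a time, from right to left. By Lemma \ref{bruhat} no coordinate ever decreases, so all the vectors obtained are non-negative. If the letter $s$ takes $y$ to $y'$, then for any $r\neq s$,
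$$2y'_s\geq y'_s+y_s=\sum_{q\neq s}|a_{s,q}|\,y_q\geq|a_{s,r}|\,y_r.$$
Use this at each letter of the subword, with $s=s_i$ and $r=s_{i-1}$. It follows that the $s_k$-coordinate of $\rho_A(w)\delta$ is at least $\mu^N\delta_{s_k}$. This coordinate is at most $\|\rho_A(w)\|\max_s\delta_s$.
\end{proof}

Call $x\in E$ admissible if every $J$ with $W_J$ infinite contains a circuit $C$ such that $\mu_{A(tx)}(C)\to\infty$ as $t\to+\infty$.

\begin{proposition}\label{linear}
Let $W$ be infinite, let $x$ be admissible and let $K>0$. For every sufficiently large $t$ there is a constant $c$ such that
$$F_w(tx)\geq K\,l(w)-c\qquad\text{for all } w\in W.$$
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the finite set of circuits with $\mu_{A(tx)}(C)\to\infty$. Choose an integer $p$ exceeding the lengths of all elements of finite standard parabolic subgroups. Put $M=np|\mathcal C|$ and $N=\lfloor l(w)/M\rfloor$.

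A reduced word for $w$ contains $Nn|\mathcal C|$ disjoint blocks of $p$ consecutive letters. Each block is reduced, so its letters generate an infinite group and include all the elements of some circuit in $\mathcal C$. Hence one circuit $C=(s_1,\ldots,s_k)$ in $\mathcal C$ occurs in at least $Nn\geq Nk$ blocks. Taking one suitable letter from each of $Nk$ such blocks gives the subword $(s_k\cdots s_1)^N$.

For large $t$, we have $\log\mu_{A(tx)}(C)\geq KM$ for every $C\in\mathcal C$. Lemma \ref{growth} then gives $F_w(tx)\geq KMN-c'$, with $c'$ independent of $w$. Since $MN>l(w)-M$, the assertion follows.
\end{proof}

\begin{lemma}\label{generic}
If $(W,S)$ is flexible, there is an admissible $x=(g,d)$ with $\det A(x)\neq0$. If every $J$ with $W_J$ infinite contains an edge labelled $\infty$, one may take $g=0$.
\end{lemma}

\begin{proof}
Suppose that all $d_{r,s}$ are non-zero, and that $\sum_ig_{s_{i+1},s_i}\neq0$ for each circuit with $k\geq3$. A circuit with $k=2$ has $\mu_{A(tx)}(C)=\cosh^2(td_{s_1,s_2})$. A circuit with $k\geq3$ has
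$$\mu_{A(tx)}(C)\geq2^{-k}\exp\Bigl(t\sum_ig_{s_{i+1},s_i}\Bigr),$$
and reversing the circuit changes the sign of the sum. Thus all $x$ outside finitely many hyperplanes are admissible. Under the second hypothesis, the same is true inside the subspace $g=0$. It remains to show that $\det A(x)$ does not vanish identically on the space in question.

Regard the determinant as a polynomial in $e^{\pm g_{r,s}}$ and $\cosh d_{r,s}$. Choose a maximal family of disjoint circuits, and let $J$ be the complement of their union. Then the graph on $J$ is a forest with finite labels, and $W_J$ is finite. So $A_J$ is conjugate to a standard, positive definite NGCM, and $\det A_J$ is a positive constant (equal to $1$ if $J$ is empty).

Let $\pi$ be the permutation which rotates each chosen circuit and fixes $J$. In a non-zero term of the determinant, the exponents of the $e^{g_{r,s}}$ determine the oriented cycles of length at least three of the permutation. The factors $\cosh^2d_{r,s}$ determine its transpositions along edges labelled $\infty$. The terms with the same monomial as $\pi$ are therefore those whose permutations agree with $\pi$ outside $J$. The coefficient of this monomial is a non-zero multiple of $\det A_J$, as required.

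For $g=0$, choose instead a maximal family of disjoint edges labelled $\infty$, with complement $J$. Again $W_J$ is finite. The coefficient of the product of the corresponding $\cosh^2d_{r,s}$ is a power of $-4$ times $\det A_J>0$.
\end{proof}

The converse direction of Theorem \ref{main} rests on the following infinitesimal rigidity of forests.

\begin{lemma}\label{forest}
Let $A$ be invertible, and let the graph on $J\subseteq S$ be a forest with finite labels. Then $W_J$ has a fixed point in every affine action on $\slie_n(\R)$ with linear part $\Ad\circ\rho_A$.
\end{lemma}

\begin{proof}
Extend the action to $\gl_n(\R)$ so that it commutes with adding scalar matrices. It suffices to find a fixed point there. For $s\in J$, choose a point $X_s$ fixed by $s$. A point $X$ is fixed by $s$ exactly when $X-X_s$ commutes with $\rho_A(s)$, that is, when for some scalar $c_s$,
\begin{equation}\label{fixed}
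(X-X_s)\alpha_s=c_s\alpha_s,\qquad\varphi_s(X-X_s)=c_s\varphi_s.
\end{equation}

For distinct $r,s\in J$, the finite group $W_{\{r,s\}}$ has a fixed point. Applying \eqref{fixed} to that point, for both $r$ and $s$, gives
$$\varphi_r(X_r-X_s)\alpha_s=c_{r,s}\,a_{r,s}$$
with scalars $c_{r,s}=-c_{s,r}$. Adding a scalar $b_s$ to each $X_s$ changes $c_{r,s}$ by $b_r-b_s$. As the graph is a forest, we can arrange that $c_{r,s}=0$ on every edge. Off the edges, $a_{r,s}=0$. Thus $\varphi_rX_r\alpha_s=\varphi_rX_s\alpha_s$ for all $r,s\in J$.

Since $A$ is invertible, the $\varphi_r$ form a basis of the dual space. So a matrix $X$ can be specified by prescribing the numbers $\varphi_rX\alpha_s$ arbitrarily. Prescribe $\varphi_rX_r\alpha_s$ if $r\in J$, $\varphi_rX_s\alpha_s$ if $s\in J$, and $0$ if neither holds. We have just shown that this is consistent. Then \eqref{fixed} holds with $c_s=0$ for every $s\in J$.
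\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Stabilizers in a proper action are finite, so (b) implies (a) by Lemma \ref{forest}. The remaining assertions are trivial for finite $W$. Assume that $W$ is infinite and flexible, and take $x$ as in Lemma \ref{generic}.

With $K_0=\max_sF_s(0)$, submultiplicativity gives
\begin{equation}\label{upper}
F_w(0)\leq K_0\,l(w)+\log n.
\end{equation}
The function $\det A(tx)$ is analytic in $t$ and not identically zero. By Proposition \ref{linear} with $K=K_0+1$, we can therefore fix $t>0$ and $c$ such that $A=A(tx)$ is invertible and $F_w(tx)-F_w(0)\geq l(w)-c$ for all $w$.

Write $\rho=\rho_{tx}$, and let a dot denote differentiation in $t$. By Theorem \ref{convex},
\begin{equation}\label{slope}
\frac{\|\dot\rho(w)\|}{\|\rho(w)\|}\geq\frac{d}{dt}F_w(tx)\geq\frac{F_w(tx)-F_w(0)}{t}\geq\frac{l(w)-c}{t}.
\end{equation}
Suppose that $w\cdot X=Y$ in the action \eqref{action}. Then $\dot\rho(w)=Y\rho(w)-\rho(w)X$, and \eqref{slope} gives
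$$l(w)\leq c+t\,(\|X\|+\|Y\|).$$
Hence the action on $\gl_n(\R)$ is proper. Its restriction to $\slie_n(\R)$ proves (b).

Under the last hypothesis of the theorem, take $g=0$. Then $A$ is symmetric and $\rho(w)^TA\rho(w)=A$. Differentiating shows that $U=\dot\rho(w)\rho(w)^{-1}$ satisfies
$$U^TA+AU+\dot A=(\rho(w)^{-1})^T\dot A\,\rho(w)^{-1}.$$
It follows that \eqref{action} preserves $\{X\mid X^TA+AX+\dot A=0\}$. This affine subspace is the translate by $-\frac12A^{-1}\dot A$ of the orthogonal Lie algebra of $A$, so it has dimension $n(n-1)/2$.
\end{proof}

\section{Spectral radii and Lehmer's number}

Let $\Leh=1.17628\ldots$ be Lehmer's number. Lehmer's problem \cite{Lehmer}, in its usual strong form, asks whether every monic integer polynomial has Mahler measure $1$ or at least $\Leh$. McMullen proved that for every element $w$ of a Coxeter group of finite rank, either $\lambda_0(w)=1$ or $\lambda_0(w)\geq\Leh$ \cite[Theorem 1.1]{McMullen}. In this section we deduce the corresponding result for all reflection representations.

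\begin{theorem}\label{lehmer}
Let $A$ be an NGCM of $(W,S)$, and let $w\in W$.
\begin{enumerate}
\item[(a)] If $\lambda_A(w)<\Leh$, then some positive power of $w$ is conjugate into a standard parabolic subgroup whose components are all finite or affine.
\item[(b)] If $A$ has integer entries, then $\lambda_A(w)=1$ or $\lambda_A(w)\geq\Leh$.
\end{enumerate}
\end{theorem}

As in \cite{McMullen}, we reduce to Coxeter elements. We use Lemma \ref{bruhat} for this in place of the Hilbert metric, which detects only the product $\lambda_A(w)\lambda_A(w^{-1})$. The first lemma is known (compare \cite{Marquis}).

\begin{lemma}\label{straight}
Let $w$ have infinite order. After replacing $w$ by a conjugate, there are $v\in W$ and $N\geq1$ such that $v^N=w^N$ and $l(v^k)=k\,l(v)$ for all $k\geq0$.
\end{lemma}

\begin{proof}
The element $w$ translates along a geodesic line $\gamma$ in the Davis complex \cite{Davis}. Each wall either contains $\gamma$, misses it, or crosses it in a single point (see \cite{Noskov}). Choose $p\in\gamma$ lying only on walls which contain $\gamma$. After conjugation, $p$ lies in the fundamental chamber $D$. Its stabilizer is a finite group $W_I$, whose reflections are those with walls containing $\gamma$. So $W_I$ fixes $\gamma$ pointwise and is normalized by $w$.

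Let $v$ be the shortest element of $W_Iw$. It normalizes $W_I$, and no wall of $W_I$ separates $D$ from $vD$. Hence none separates $D$ from $v^kD$. Any other wall separates $D$ from $v^kD$ exactly when it crosses $\gamma$ between $p$ and $v^kp=w^kp$. Counting these walls gives $l(v^k)=k\,l(v)$. Finally, the elements $v^{-k}w^k$ lie in the finite group $W_I$. Two of them coincide, which gives $N$.
\end{proof}

The description of eigenvalues in the next proof is classical; see \cite{Ringel} and \cite{McMullen}.

\begin{lemma}\label{coxeter}
Suppose that $(W,S)$ is irreducible and neither finite nor affine. Let $c=s_n\cdots s_1$, where $S=\{s_1,\ldots,s_n\}$. Then $\lambda_A(c)\geq\Leh$. Further, there is a vector $\delta$ with all coordinates of $\delta$ and of $-A\delta$ strictly positive.
\end{lemma}

\begin{proof}
Put $B=2-A$ and $B_0=2-A(0)$. By hypothesis $A(0)$ is not positive semidefinite, so the Perron root of $B_0$ is $\beta^{1/2}+\beta^{-1/2}$ for some $\beta>1$. Write $B=B^-+B^+$ as the sum of its strictly lower and upper triangular parts. Applying $s_1,\ldots,s_n$ in turn gives $(1-B^-)\rho_A(c)=B^+-1$. Thus $\lambda$ is an eigenvalue of $\rho_A(c)$ exactly when $1+\lambda$ is an eigenvalue of
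$$M(\lambda)=\lambda B^-+B^+.$$

For $\lambda>0$, let $r(\lambda)$ be the Perron root of $M(\lambda)$. The geometric mean of the $(i,j)$ and $(j,i)$ entries of $M(\lambda)$ is at least $\lambda^{1/2}(B_0)_{i,j}$. Pairing each closed walk with its reverse therefore gives $\tr M(\lambda)^{2k}\geq\lambda^k\tr B_0^{2k}$ for all $k$. Hence
$$r(\lambda)\geq\lambda^{1/2}(\beta^{1/2}+\beta^{-1/2}).$$
In particular $r(1)>2$, so a Perron vector of $B$ serves as $\delta$. Also $r(\beta)\geq1+\beta$, whereas $r(\lambda)/\lambda\to0$ as $\lambda\to\infty$ because $B^-$ is nilpotent. By continuity $r(\lambda)=1+\lambda$ for some $\lambda\geq\beta$. Thus $\lambda_A(c)\geq\beta$.

The inequality $\beta\geq\Leh$ is McMullen's, and follows from his theorem as quoted above. Indeed, take the bipartite double cover of the labelled Coxeter graph, which has the same Perron root. Use its standard NGCM, and list one colour class before the other. Then $M(\lambda)$ is conjugate to $\lambda^{1/2}$ times the symmetric matrix $M(1)$. So for each eigenvalue $\lambda$ of the resulting Coxeter element, $\lambda^{1/2}+\lambda^{-1/2}$ is real and at most $\beta^{1/2}+\beta^{-1/2}$ in absolute value, and $\lambda=\beta$ occurs. This Coxeter element has spectral radius $\beta>1$, whence $\beta\geq\Leh$.
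\end{proof}

\begin{proof}[Proof of Theorem \ref{lehmer}]
We may assume that $w$ has infinite order. Take $v$ as in Lemma \ref{straight}, so that $\lambda_A(v)=\lambda_A(w)$. Let $K$ be the set of letters in a reduced word for $v$.

Suppose that some component $J$ of $K$ is neither finite nor affine. Choose a subword $c$ of this word which uses each letter of $J$ once and no other letters. Then $c^k\leq v^k$ for all $k$. By Lemma \ref{coxeter}, the vectors $\delta\geq0$ in $\R^J$ with $A_J\delta\leq0$ span $\R^J$. Regarded as vectors in $\R^S$, they satisfy $A\delta\leq0$. Lemma \ref{bruhat} gives
$$0\leq\delta\leq\rho_A(c^k)\delta\leq\rho_A(v^k)\delta.$$
So $\|\rho_{A_J}(c^k)\|$ is at most a constant times $\|\rho_A(v^k)\|$. It follows that $\lambda_A(v)\geq\lambda_{A_J}(c)\geq\Leh$, which proves (a).

For (b), we may now assume that each component $J$ of $K$ is finite or affine. By Lemma \ref{eigen}, $\lambda_A(v)$ is the largest of the numbers $\lambda_{A_J}(v_J)$, where $v_J$ is the factor of $v$ in $W_J$.

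If $J=\{r,s\}$ and $a_{r,s}a_{s,r}\geq5$, then $\rho_{A_J}(rs)$ has determinant $1$ and trace at least $3$. Every element of $W_J$ then has spectral radius $1$ or at least $(3+\sqrt5)/2$. In all other cases $A_J$ is diagonally conjugate to the standard NGCM. This is because the graph on $J$ is either a tree, or a cycle with all labels $3$, on whose edges integrality forces all entries to be $-1$. In the standard representation of a finite or affine group, all spectral radii are $1$.
\end{proof}

\begin{corollary}
The characteristic polynomial of an element of the Weyl group of any Kac--Moody algebra has Mahler measure $1$ or at least $\Leh$.
\end{corollary}

\section{Hyperbolic simplex groups}

In this section $W$ is generated by the reflections in the facets of a compact Coxeter simplex in hyperbolic space of dimension $n-1$, so that $3\leq n\leq5$. We assume that its Coxeter graph is a cycle, since otherwise the quotient orbifold has only one convex projective structure.

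\subsection{Hilbert lengths and entropy} Let $x\in E$ have $g_{r,s}=1$ on one oriented edge and $g=0$ on the other edges. Through the contragredient of $\rho_{tx}$, the group $W$ acts properly and cocompactly on the projectivized Tits cone $\Omega_t$, which is a properly convex domain. As $t$ runs over $\R$, this gives each convex projective structure on the orbifold once, and $t=0$ gives the hyperbolic one \cite[Proposition 1]{Nie}.

We recall some facts from \cite{Benoist} and \cite{Crampon}. The domain $\Omega_t$ is strictly convex. The translation length of $w$ in its Hilbert metric is $L_{tx}(w)$. The volume entropy $h(t)$ of this metric is positive, and equals the exponential growth rate of the number of closed geodesics of bounded length in any finite manifold cover. By Theorem \ref{convex}, lengths and entropy are even in $t$.

\begin{theorem}\label{simplex}
For $0\leq t<t'$ there is $K>1$ such that $L_{t'x}(w)\geq K\,L_{tx}(w)$ for all $w\in W$. Consequently $h$ is strictly decreasing on $[0,\infty)$.
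\end{theorem}

The case $n=3$, $t=0$ follows from \cite{Tholozan}.

\begin{proof}
Only elements $w$ of infinite order need be considered, and for these $L_0(w)>0$. All proper standard parabolic subgroups are finite, so $x$ is admissible. By Proposition \ref{linear} and \eqref{upper}, there are $T>t'$ and $c$ with $F_w(Tx)\geq2F_w(0)-c$ for all $w$. Applying this to the powers of $w$ and $w^{-1}$ gives
\begin{equation}\label{double}
L_{Tx}(w)\geq2L_0(w).
\end{equation}

We use three facts from \cite{GW}. A representation which divides a strictly convex domain is projective Anosov. This property persists under small deformations, including complex ones. In a projective Anosov representation, each element of infinite order has a simple eigenvalue whose modulus exceeds that of all the others.

The formula for $\rho_{\tau x}$ defines a representation for all complex $\tau$. The three facts give an open rectangle $U\subseteq\mathbb C$ containing $[-T,T]$, independent of $w$, on which the top eigenvalues of $\rho_{\tau x}(w)$ and $\rho_{\tau x}(w^{-1})$ are holomorphic. Their product has modulus greater than $1$, and is real for real $\tau$. Hence
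$$f_w(\tau)=L_{\tau x}(w)/L_0(w)$$
extends to a holomorphic function on $U$ with positive real part and $f_w(0)=1$. By Montel's theorem, the closure $\mathcal F$ of these functions is compact for locally uniform convergence.

By Theorem \ref{convex}, each $f\in\mathcal F$ is non-decreasing on $[0,T]$. By \eqref{double} it is not constant. Being analytic, it is strictly increasing there, so $f(t')/f(t)>1$. Take $K$ to be the minimum of this ratio on the compact set $\mathcal F$. Counting closed geodesics then gives $h(t')\leq h(t)/K$.
\end{proof}

\section{Further examples and remarks}

\subsection{Flexible Coxeter systems} If $m_{r,s}\geq3$ for all $r\neq s$, then any three vertices form a circuit. So $(W,S)$ is flexible, and $W$ acts properly on $\R^{n^2-1}$. For instance, every triangle group $(p,q,r)$ with $3\leq p\leq q\leq r<\infty$ acts properly on $\R^8$. By comparison, an action induced from a torsion-free subgroup has dimension at least $2r$.

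Next let the Coxeter graph be a cycle with labels $4,3,3,3,3$. Deleting a vertex leaves a graph of type $A_4$, $B_4$ or $F_4$, so $(W,S)$ is flexible. Here $W$ is a cocompact reflection group in hyperbolic $4$-space. A torsion-free subgroup of finite index is the fundamental group of a closed hyperbolic $4$-manifold, and by Theorem \ref{main} it acts freely and properly on $\R^{24}$.

\subsection{Proper actions on the general linear group} Take $x$ and $t$ as in the proof of Theorem \ref{main}, and let $t'>t$. If $\rho_{t'x}(w)X\rho_{tx}(w)^{-1}=Y$ with $X$ invertible, then convexity and \eqref{slope} give
$$\log\bigl(\|Y\|\,\|X^{-1}\|\bigr)\geq F_w(t'x)-F_w(tx)\geq\frac{t'-t}{t}\,(l(w)-c).$$
So a flexible Coxeter group acts properly on $GL_n(\R)$ by left and right multiplication, through two faithful discrete representations which may be arbitrarily close. For right-angled groups, actions of this kind on orthogonal groups were found in \cite{DGK}.

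\subsection{Coxeter systems which are not flexible} Examples include the $(2,3,7)$ triangle group and the groups of type $E_n$ with $n\geq9$. For these, Theorem \ref{main} excludes only the linear parts $\Ad\circ\rho_A$ with $A$ invertible, and they do have proper affine actions by \cite{DGK}. We do not know whether every Coxeter group acts properly on an affine space whose dimension is bounded by a function of the rank alone.

\end{document}
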